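\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the density of universal knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every knot in $S^3$ can be turned into a hyperbolic universal knot by one crossing change. Every knot is also concordant to a hyperbolic universal knot. It is moreover S--equivalent to a universal knot with the same Vassiliev invariants up to any given order. The same method shows that every closed orientable $3$--manifold is a simple $4$--fold covering of $S^3$ branched over a knot of unknotting number one, and here $4$ is the least possible degree.
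\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

By the theorem of Hilden and Montesinos \cite{Hil,Mon}, every closed orientable $3$--manifold is a simple $3$--fold covering of $S^3$ branched over a knot. If the covering is not required to be simple, one branch set can serve for all manifolds at once. Such links were discovered by Thurston \cite{Thu}, who called them \emph{universal}. In this paper we ask how much freedom there is in the choice of the branch knot, for one manifold and for all of them together.

In Theorem~\ref{thm:universal} we prove that every knot is one crossing change away from a hyperbolic universal knot, and that every concordance class contains a hyperbolic universal knot. We also show that universal knots realize every S--equivalence class, together with the Vassiliev invariants, up to any given order, of any knot in that class. Thus no concordance invariant, no invariant of the Seifert form and no finite set of Vassiliev invariants can show that a knot fails to be universal.

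In Theorem~\ref{thm:manifolds} we prove the corresponding statements for simple coverings with a given total space. In particular, adding one sheet to the Hilden--Montesinos theorem allows the branch knot to have unknotting number one. Proposition~\ref{prop:sharp} shows that the extra sheet is needed.

Earlier work on universal knots treats particular families. Hilden, Lozano and Montesinos proved that hyperbolic $2$--bridge knots are universal \cite{HLM1}, as are infinitely many satellite knots \cite{HLM2}. Further examples have been found among pretzel and Montesinos knots \cite{Uch,NR}. Iterated torus knots are never universal (see \cite{HLM2}), so some change of the knot is unavoidable in Theorem~\ref{thm:universal}. The main question of the subject is whether every hyperbolic knot is universal. We do not answer it: our results fall one crossing change short.

The tool is the covering move $\CP$, which changes a crossing between strands colored by disjoint transpositions. It is one of the two local moves used by Piergallini \cite{Pier} and Apostolakis \cite{Apo}, which Bobtcheva and Piergallini \cite{BP} showed to be stably sufficient in every degree. Move $\CP$ preserves the covering manifold, but most crossing changes are not instances of it. Our observation is that \emph{one} unrestricted crossing change pays for all the others. Near that crossing there is a loop with nontrivial monodromy which bounds a disk once the crossing is changed. Rerouting the other crossing changes around this loop turns them into $\CP$ moves, and has no effect on the final knot.

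The remaining ingredients are borrowed. Proving universality by finding a universal knot upstairs is the standard method of \cite{HLM1}. Hyperbolicity is obtained by the techniques of Myers \cite{My1,My2}, used as in constructions of hyperbolic Brunnian links \cite{Kan}. Making many modifications depend on a single crossing is in the spirit of \cite{OTY}.

Section~\ref{sec:models} provides the two explicit objects that we need, a covering and a tangle. Section~\ref{sec:slides}, the main technical section, carries out the rerouting. The theorems mentioned above are deduced in Section~\ref{sec:knots}.

\section{Preliminaries}\label{sec:prel}

We work in the PL category. Manifolds are compact, connected and orientable. A \emph{tangle} consists of two properly embedded arcs, its \emph{strings}, in a ball. It is \emph{trivial} if the strings are unknotted and separated by a disk. We write $\CS_d$ and $\CA_d$ for the symmetric and alternating groups.

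\subsection{Colored knots}

A \emph{colored knot} of degree $d$ is a knot $J\subset S^3$ with a surjection $\rho\colon\pi_1(S^3\setminus J)\to\CS_d$ taking meridians to transpositions. The image of a meridian is called its \emph{color}. The coloring determines a simple $d$--fold covering $M\to S^3$ branched over $J$. The points of branching index $2$ form a knot $R\subset M$, the \emph{ramification knot}. We say that $J$ \emph{represents} the pair $(M,R)$.

\begin{lem}\label{lem:compose}
If $J$ represents $(S^3,R)$ and $R$ is universal, then $J$ is universal.
\end{lem}

\begin{proof}
Compose a covering $M\to S^3$ branched over $R$ with the covering $S^3\to S^3$ given by $J$. The result is branched exactly over $J$.
\end{proof}

Let $J_i$ have degree $d_i$ and represent $(M_i,R_i)$, for $i=1,2$. Choose a meridian of each. Identify the two sheets interchanged by the first meridian with the two interchanged by the second, and keep all other sheets distinct. This colors $J_1\# J_2$, with degree $d_1+d_2-2$.

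\begin{lem}\label{lem:sum}
The colored knot $J_1\#J_2$ represents $(M_1,R_1)\#(M_2,R_2)$.
\end{lem}

\begin{proof}
One component of the preimage of the summing sphere is a sphere meeting the ramification knot twice. Every other component bounds a ball that misses the ramification knot and is mapped homeomorphically to one side of the summing sphere.
\end{proof}

\subsection{Crossing arcs}

A \emph{crossing arc} for a knot or graph $G\subset S^3$ is an arc $\alpha$ that meets $G$ exactly in its endpoints, which are not vertices. It comes with a \emph{framing}: a thin disk containing $\alpha$ and pierced by $G$ exactly at the ends of $\alpha$. To \emph{twist $j$ times along $\alpha$} is to give $j$ full twists to the two strands passing through this disk. For $j=\pm1$ this is a crossing change. Any knot can be changed into any other by twisting $\pm1$ times along each of finitely many disjoint crossing arcs.

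Suppose that $J$ is colored. Transport the meridians at the two ends of $\alpha$ to a common point along $\alpha$. If their colors are disjoint transpositions, we call $\alpha$ a \emph{$\CP$--arc}. This depends only on the homotopy class of $\alpha$ and not on its framing. Twisting along a $\CP$--arc amounts to a sequence of $\CP$ moves.

\begin{lem}\label{lem:P}
A knot obtained from $J$ by twisting along a $\CP$--arc $\alpha$ has a coloring that agrees with that of $J$ outside a neighborhood of $\alpha$, and it represents the same pair $(M,R)$.
\end{lem}

\begin{proof}
Let $Q$ be a ball neighborhood of $\alpha$. In $Q$ the monodromy is abelian and is given by the linking numbers mod $2$ with the two strings. The same rule colors the twisted tangle. A component of the preimage of $Q$ either maps homeomorphically, or is the double cover of $Q$ branched over one of the two strings. Each string by itself stays unknotted. So before and after twisting, every component is a ball meeting $R$ in the empty set or in an unknotted arc. The identification of the boundaries therefore extends over these ball pairs.
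\end{proof}

\subsection{Excellent manifolds}

A $3$--manifold with boundary is \emph{excellent} if it is not a ball, is irreducible and boundary irreducible, and every properly embedded incompressible annulus or torus in it is boundary parallel. We use three known facts.

\begin{enumerate}
\item[(E1)] In a $3$--manifold with no sphere boundary components, every properly embedded arc is homotopic rel endpoints to an arc with excellent exterior \cite[Theorem~1.1]{My2}.
\item[(E2)] Let $Z'$ be obtained by cutting $Z$ along a two-sided proper surface of negative Euler characteristic. Suppose that the components of $Z'$ are excellent, and that the two copies of the surface and their complement in $\partial Z'$ are incompressible in $Z'$. Then $Z$ is excellent \cite[Lemma~2.1]{My2}.
\item[(E3)] Let $Z$ be excellent, with a torus boundary component and a boundary component of higher genus. Then all but finitely many Dehn fillings of the torus are excellent. This follows by doubling from Thurston's hyperbolization and Dehn filling theorems \cite{Thu2}.
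\end{enumerate}

\begin{lem}\label{lem:twist}
Let $G$ be a connected graph, not a circle, with no vertices of valence one, and let $\alpha$ be a crossing arc for $G$. Suppose that $G\cup\alpha$ has excellent exterior. Then for all large $j$, the graph obtained by twisting $j$ times along $\alpha$ has excellent exterior.
\end{lem}

\begin{proof}
Let $C$ be the boundary of the framing disk. Cutting the exterior of $G\cup C$ along this twice punctured disk gives the exterior of $G\cup\alpha$. Neither the two copies of the punctured disk nor any component of their complement in the boundary is a disk. Hence their boundary curves are essential in the boundary, and all these surfaces are incompressible. By (E2) the exterior of $G\cup C$ is excellent. Twisting is $-1/j$ filling on $C$, so (E3) applies.
\end{proof}

\section{The models}\label{sec:models}

\subsection{A covering}

Color four points $A_0,\dots,A_3$ on a line in $S^2$ by $(12)$, $(12)$, $(23)$, $(23)$. Let $x_i$ be the interval from $A_i$ to $A_{i+1}$, and let $\beta_i$ be the half twist about $x_i$. The braids $\beta_0$ and $\beta_1^3$ preserve the colors. So any word in them, closed up as a plat with caps parallel to $x_0$ and $x_2$, gives a colored link of degree $3$. The lifts of these two braids are well known (see \cite{BW}); we need to follow the ramification points.

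\begin{lem}\label{lem:plat}
The covering manifold of such a plat is $S^3$. Its ramification link is the plat closure of the word obtained by writing $\beta_1$ in place of each $\beta_1^3$.
\end{lem}

\begin{proof}
The covering $\Sigma$ of $S^2$ is made from three copies of $S^2$. The first is slit along $x_0$, the third along $x_2$, and the second along both. Thus $\Sigma$ is a sphere: it is the second sheet, with the other two sheets plugging its slits. Let $r_i$ be the ramification point over $A_i$. Let $y_1$ be the copy of $x_1$ in the second sheet, and let $y_0$ and $y_2$ be one side of each slit. These arcs form an embedded path through $r_0,\dots,r_3$. We compute lifts up to isotopy fixing the $r_i$.

A disk around $x_1$ is covered with degree $3$ by a disk around $y_1$. The braid $\beta_1^3$ turns the inner part of the lower disk through $3\pi$, so its lift turns the inner part of the upper disk through $\pi$. The lift is therefore the half twist about $y_1$.

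A disk around $x_0$ is covered by an annulus and by a disk without ramification points. On the annulus $\beta_0$ lifts to a Dehn twist, which turns the core, and with it $r_0$ and $r_1$, through $\pi$. The rest of the first sheet caps off the annulus by a disk without ramification points. So the lift is the half twist about $y_0$, with the same sign as $\beta_0$.

Finally, the ball containing the caps is covered by three balls glued along two disks, that is, by a ball. In it the two ramification arcs are parallel to $y_0$ and $y_2$, through lifts of the disks that make the caps parallel to $x_0$ and $x_2$. The same holds for the cups.
\end{proof}

\begin{cor}\label{cor:models}
\begin{itemize}
\item[\rm(a)] Either trefoil, colored with degree $3$, represents $(S^3,\text{unknot})$. Hence a pair represented in degree $3$ is represented in every degree $d\geq3$.
\item[\rm(b)] Some colored knot of degree $3$ represents $(S^3,\text{figure-eight knot})$.
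\end{itemize}
\end{cor}

\begin{proof}
For (a) use the words $\beta_1^{\pm3}$ and Lemma~\ref{lem:sum}. For (b) use $\beta_1^3\beta_0^{-1}\beta_1^6$. The plat closure of $\beta_1\beta_0^{-1}\beta_1^2$ is the figure-eight knot, and since it is connected so is the branch set.
\end{proof}

\subsection{A tangle}

Denote rational tangles by their fractions, so that $1/3$ is a column of three half twists and $0$ is a pair of horizontal arcs. Let
\[
t_*=\tfrac13+\left(-\tfrac13\right)
\]
be the tangle formed by this column and its mirror image, placed side by side. Recall from \cite{Lic} that a tangle is \emph{prime} if it is not trivial and every sphere meeting it in two points cuts off an unknotted arc.

\begin{lem}\label{lem:tangle}
\begin{itemize}
\item[\rm(a)] One crossing change turns $t_*$ into a trivial tangle.
\item[\rm(b)] The tangle $t_*$ is obtained from the split union of the tangle $0$ and an unknot by attaching one band.
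\item[\rm(c)] The tangle $t_*$ is prime, and its exterior contains no incompressible torus.
\end{itemize}
\end{lem}

\begin{proof}
(a) A crossing change in the first column gives the rational tangle $1+(-1/3)$.

(b) Turn the first column on its side. Read from left to right, it then consists of the birth of two strands, a braid on four strands, and the death of two strands. The second column is the reflection of this. Join the death in the first to the birth in the second by a band. The braid now cancels its reflection, which leaves two horizontal arcs and a split unknot. The dual band recovers $t_*$.

(c) The double branched cover of $t_*$ is Seifert fibered over a disk with two exceptional fibers of order $3$. It is irreducible with incompressible boundary, so $t_*$ is prime by \cite[Theorem~5]{Lic}. In particular its four times punctured boundary sphere $F$ is incompressible in its exterior.

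Now $t_*$ is homeomorphic to $\frac13+\frac23$. Two copies of the latter make up the Montesinos link $(\frac13,\frac23,\frac13,\frac23)$. This link is prime, non-split and alternating, and it is not a torus link, so it is hyperbolic \cite{Men}. The surface $F$ is incompressible in its exterior. An incompressible torus in the exterior of $t_*$ would therefore be boundary parallel in the link exterior. Since $F$ misses this torus and meets every boundary component, $F$ would lie in a product $T^2\times I$. This is impossible because $\pi_1(F)$ is nonabelian.
\end{proof}

\begin{lem}\label{lem:hyp}
A knot which is the union of $t_*$ and a tangle with excellent exterior is hyperbolic.
\end{lem}

\begin{proof}
Let $K$ be the knot, $E$ the excellent exterior and $F$ the punctured sphere between the two tangles. Both tangles are prime, so $K$ is a nontrivial prime knot \cite[Theorem~1]{Lic}. The surface $F$ is essential and has meridional boundary, so $K$ is not a torus knot. By Thurston's theorem \cite{Thu2} it remains to show that every incompressible torus $T$ in the exterior of $K$ is boundary parallel.

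Isotope $T$ to meet $F$ minimally. Neither tangle exterior contains an incompressible torus, so $F$ cuts $T$ into incompressible annuli. Those in $E$ are parallel to annuli in $\partial E$. By minimality, such an annulus in $\partial E$ is not contained in $F$. It therefore consists of the tube around one string together with two collars in $F$. So some curve of $T\cap F$ is peripheral in $F$.

An innermost such curve bounds a disk that meets $K$ once and has interior disjoint from $T$. This is a meridian disk of the solid torus bounded by $T$. Hence $K$ is the connected sum of the core of this solid torus with another knot. The core is knotted and $K$ is prime, so the other summand is trivial and $T$ is boundary parallel.
\end{proof}

\section{The slides}\label{sec:slides}

Let $(J,\rho)$ be a colored knot, and let $B$ be a ball meeting $J$ in a tangle $t$. Let $t_0$ be a trivial tangle in $B$ with the same endpoints. If $K'$ is a knot with $K'\cap B=t$, we write $K'_0$ for the result of replacing $t$ by $t_0$. We assume that $J_0$ is a knot, and we then call $(B,t_0)$ a \emph{site}.

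Let $D\subset B$ be the disk separating the strings of $t_0$, and put $a=\partial D$. We regard $B$ as a thin neighborhood of an arc $\gamma$ that joins the two strings of $t_0$ and has $a$ as a meridian. Put
\[
X=S^3\setminus(J\cup\operatorname{int}B),\qquad \Gamma=\rho(\pi_1X),
\]
and let $\Lambda$ be the normal closure of $\rho(a)$ in $\Gamma$.

\begin{defn}
The site is \emph{active} if there are a string $k$ of $J\setminus\operatorname{int}B$ and a $\Gamma$--invariant set $\Omega$ of at least four sheets such that:
\begin{itemize}
\item the meridians of $k$ in $X$ are colored by transpositions of $\Omega$;
\item $\Lambda$ induces every even permutation of $\Omega$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:sites}
Let $(M,R)$ be represented by a colored knot $J_1$ of degree $d\geq4$.
\begin{itemize}
\item[\rm(a)] $J_1$ has an active site at which $t$ is a crossing and $t_0$ is the opposite crossing.
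\item[\rm(b)] $(M,R)$ is represented by a colored knot $J$ of degree $d+2$ that meets a ball $B$ in $t_*$, in such a way that every site $(B,t_0)$ is active.
\end{itemize}
\end{lem}

\begin{proof}
(a) In a diagram of $J_1$ there is a crossing whose colors do not commute, since otherwise the color would be constant along the knot. Let $B$ be a small ball around it. As $t$ is trivial, the fundamental group of $\partial B\setminus t$ maps onto that of $B\setminus t$. Hence $\Gamma=\CS_d$.

The quotient of $\pi_1(B\setminus t)$ by the normal closure of $a$ is the group of the link formed by $t$ and $t_0$. This is the Hopf link, whose group is abelian, so $\rho(a)\neq1$. Also $\rho(a)$ is an even element of the copy of $\CS_3$ generated by the two colors. It is therefore a $3$--cycle, and $\Lambda=\CA_d$.

(b) Close up $t_*$ by a vertical arc on the left and a vertical arc on the right. The result is the connected sum of the two trefoils. Color the left trefoil with sheets $1,2,3$ and the right one with sheets $1,2,4$. Do this so that the sum is taken along the color $(12)$, the left arc has color $(13)$ and the right arc has color $(24)$. Now tie $J_1$ into the left arc $k$, outside $B$, using the sheets $1$, $3$ and $d-2$ new ones. Call this set of $d$ sheets $\Omega$. By Lemma~\ref{lem:sum} and Corollary~\ref{cor:models}(a), the resulting knot $J$ represents $(M,R)$.

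Here $\Gamma=\operatorname{Sym}(\Omega)\times\langle(24)\rangle$, and the monodromy on $\partial B\setminus J$ is abelian. Since $J_0$ is a knot, each string of $t_0$ joins an end of the left arc to an end of the right arc. So $\rho(a)=(13)(24)$, and $\Lambda$ induces all of $\operatorname{Sym}(\Omega)$.
\end{proof}

Outside $B$ the knots $J$ and $J_0$ coincide, so a crossing arc that misses $B$ can be regarded as an arc for either of them.

\begin{lem}\label{lem:slide}
Let $(B,t_0)$ be active, and let $\alpha_0,\dots,\alpha_r$ be disjoint crossing arcs for $J_0$. There is an isotopy of $S^3$, preserving $J_0$, that carries them to arcs which miss $B$ and are $\CP$--arcs for $J$.
\end{lem}

\begin{proof}
First move all endpoints along $J_0$ into the interior of $k$. By general position the arcs then miss $\gamma$, and so they can be made to miss $B$.

Let $\alpha$ be one of the arcs and $z$ an interior point of it. Take a collar on the outside of $\partial B$ that misses all the arcs, and push $a$ into this collar. Choose a path $w$ in $X$ from $z$ to $a$, embedded and with interior disjoint from the arcs. Every homotopy class of paths contains such a path. Replace $\alpha$ by its band sum with $a$ along $w$. We call this a \emph{slide}.

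The curve $a$ bounds the disk $D$, extended by an annulus in the collar. We may assume that this disk misses the interior of $w$, and it misses $J_0$ and all the arcs. So a slide is realized by an isotopy fixing $J_0$ and the other arcs. We carry the framing along by this isotopy. The new arc again misses $B$, so slides can be repeated.

In $X$, a slide inserts the loop $wa^{\pm1}w^{-1}$ into $\alpha$ at $z$. By repeated slides we can insert any element $g$ of the normal closure of $a$ in $\pi_1(X,z)$. If the colors at the ends of $\alpha$ were $\tau$ and $\tau'$, they become $\tau$ and $\rho(g)\tau'\rho(g)^{-1}$. Both $\tau$ and $\tau'$ are transpositions of $\Omega$. Since $|\Omega|\geq4$, some transposition of $\Omega$ is disjoint from $\tau$, and the even permutations act transitively on transpositions. Hence $g$ can be chosen so that the new colors are disjoint. Treat each arc in turn.
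\end{proof}

\begin{thm}\label{thm:tech}
Let $(B,t_0)$ be an active site of a colored knot $J$, and let $K$ be any knot. There is a colored knot $K'$, obtained from $J$ by $\CP$ moves outside $B$, such that $K'_0$ is isotopic to $K$. If $t=t_*$, then $K'$ can be chosen to be hyperbolic.
\end{thm}

\begin{proof}
Choose disjoint crossing arcs $\alpha_1,\dots,\alpha_r$ for $J_0$ such that crossing changes along them produce $K$. Choose one more arc $\alpha_0$, inside a small ball that misses the others and meets $J_0$ in an unknotted arc, such that twisting along $\alpha_0$ only adds curls. Apply Lemma~\ref{lem:slide}, and keep the same names for the moved arcs.

Let $K^1$ be the result of performing the crossing changes along $\alpha_1,\dots,\alpha_r$ on $J$. These are $\CP$ moves outside $B$. They commute with the replacement of $t$ by $t_0$, and the system of arcs has only changed by an isotopy of $(S^3,J_0)$. So $K^1_0$ is isotopic to $K$, which proves the first assertion.

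Now suppose that $t=t_*$, and identify $K$ with $K^1_0$. The arc $\alpha_0$ has three properties:
\begin{enumerate}
\item[(i)] it misses $B$;
\item[(ii)] it is a $\CP$--arc for $K^1$;
\item[(iii)] twisting $K$ along it, any number of times, gives a knot isotopic to $K$.
\end{enumerate}
We replace it by an arc with the same properties and an excellent exterior.

Let $G=K\cup\gamma\cup\alpha_0$. By (E1) there is a crossing arc $\eta$ for $G$, joining $\gamma$ to $\alpha_0$, such that $G\cup\eta$ has excellent exterior. Twist $G$ along $\eta$, a number $j$ of times which is large and divisible by the order of $\rho(a)$. By Lemma~\ref{lem:twist} the new graph has excellent exterior.

The twisting takes place in a ball $Q$ around $\eta$ that misses $K$, and it can be drawn with the strand of $\gamma$ left straight. The new graph is then $K\cup\gamma\cup\alpha$, where $\alpha$ differs from $\alpha_0$ by running along $\eta$, winding $j$ times around $\gamma$, and returning. Property (i) holds for $\alpha$. The inserted loop is conjugate to $a^{\pm j}$ and has trivial monodromy, so (ii) holds. If $\gamma$ is forgotten, $\alpha$ is isotopic to $\alpha_0$ inside $Q$. Giving $\alpha$ the framing transported by this isotopy, we get (iii).

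Finally let $K'$ be obtained from $K^1$ by twisting many times along $\alpha$. By (i) and (ii) this is a sequence of $\CP$ moves outside $B$, and by (iii) $K'_0$ is isotopic to $K$. The exterior of the tangle $K'\setminus\operatorname{int}B$ is the exterior of the graph obtained from $K\cup\gamma$ by the same twisting. It is excellent by Lemma~\ref{lem:twist}. Hence $K'$ is hyperbolic by Lemma~\ref{lem:hyp}.
\end{proof}

In degree at least $5$ the alternating group is perfect, and we can reroute the arcs around commutators instead of around $a$.

\begin{prop}\label{prop:comm}
Let $J$ be a colored knot of degree $d\geq5$, let $K$ be any knot and let $n\geq1$. Then $\CP$ moves change $J$ into a knot that is S--equivalent to $K$ and has the same Vassiliev invariants of order at most $n$.
\end{prop}

\begin{proof}
Orient $J$. Choose disjoint crossing arcs $\alpha_1,\dots,\alpha_r$ such that crossing changes along them turn $J$ into $K$. Fix $3$--cycles $c_1,\dots,c_m$ generating $\CA_d$, and write each as a product of two transpositions.

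Every transposition is the color of some meridian. So we can enlarge a small ball around a point of $\alpha_i$ along $2m$ paths to $J$, and obtain a ball $B_i=D^2\times I$ with the following properties. It meets $\alpha_i$ in one vertical strand. It meets $J$ in $m$ pairs of adjacent, oppositely oriented vertical strands. The loop $u_l$ around the $l$th pair, based on $\alpha_i$, has monodromy $c_l$. We take the balls $B_i$ disjoint from each other and from the remaining arcs.

Let $F$ be the free group on $u_1,\dots,u_m$. Since $\CA_d$ is perfect, the $(n+1)$st term of the lower central series of $F$ maps onto $\CA_d$. Choose $g_i$ in this term so that inserting it in $\alpha_i$ makes the two colors disjoint. Replace the vertical strand of $\alpha_i$ by the strand that traces $g_i$ in $D^2$ as it descends, using the blackboard framing for both. The new arcs are $\CP$--arcs. Let $K'$ be the result of the crossing changes along them.

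A crossing change along $\alpha_i$ can be drawn as a finger of $J$ that follows $\alpha_i$ and forms a clasp at its far end. So $K$ meets $B_i$ in $m+1$ vertical bands, each bounded by two oppositely oriented strands. The knot $K'$ is obtained by braiding these bands according to the pure braid in which the last band traces $g_i$. This braid lies in the $(n+1)$st term of the lower central series of the pure braid group on $m+1$ strands.

Doubling the strands is a homomorphism of pure braid groups. By Stanford's theorem \cite{Sta}, inserting a pure braid from the $(n+1)$st term of the lower central series does not change Vassiliev invariants of order at most $n$. Moreover, the braid of the bands lies in the commutator subgroup, so it can be undone by delta moves on the bands. These are doubled delta moves, which preserve S--equivalence by a theorem of Naik and Stanford \cite{NS}.
\end{proof}

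\section{Branch knots}\label{sec:knots}

We now prove the theorems announced in the introduction. Both follow from the next statement. By a \emph{fusion of $K$} we mean a knot obtained by joining $K$ to a split unknot along a band. A fusion of $K$ is ribbon concordant to $K$, and a fusion of the unknot is a ribbon knot.

\begin{prop}\label{prop:pairs}
Let $(M,R)$ be represented by a colored knot of degree $3$, let $K$ be a knot and let $n\geq1$. Then $(M,R)$ is represented in degree $d$ by a knot with any one of the following properties.
\begin{itemize}
\item[\rm(a)] For $d\geq4$: it differs from $K$ by one crossing change.
\item[\rm(b)] For $d\geq5$: it is S--equivalent to $K$ and has the same Vassiliev invariants of order at most $n$.
\item[\rm(c)] For $d\geq6$: it is hyperbolic and differs from $K$ by one crossing change.
\item[\rm(d)] For $d\geq6$: it is hyperbolic and is a fusion of $K$.
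\end{itemize}
\end{prop}

\begin{proof}
By Corollary~\ref{cor:models}(a) the pair is represented in every degree at least $3$, and by Lemma~\ref{lem:P} it is unchanged by $\CP$ moves. For (a), apply Theorem~\ref{thm:tech} to the site of Lemma~\ref{lem:sites}(a). Part (b) is Proposition~\ref{prop:comm}.

For (c) and (d) use the knot of Lemma~\ref{lem:sites}(b), and take for $t_0$ the trivial tangle of Lemma~\ref{lem:tangle}(a) or (b) respectively. In both cases $t_0$ pairs the endpoints in the same way as $t_*$, so $(B,t_0)$ is a site. Theorem~\ref{thm:tech} gives a hyperbolic knot that is obtained from $K$ by replacing $t_0$ with $t_*$. This replacement is a crossing change in the first case and a fusion in the second.
\end{proof}

\begin{thm}\label{thm:universal}
Let $K$ be any knot in $S^3$.
\begin{itemize}
\item[\rm(a)] One crossing change turns $K$ into a hyperbolic universal knot.
\item[\rm(b)] Some fusion of $K$ is a hyperbolic universal knot. In particular every concordance class contains one.
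\item[\rm(c)] For every $n$ there is a universal knot that is S--equivalent to $K$ and has the same Vassiliev invariants of order at most $n$.
\end{itemize}
\end{thm}

\begin{proof}
Let $R$ be the figure-eight knot, which is universal \cite{HLM1}. By Corollary~\ref{cor:models}(b), Proposition~\ref{prop:pairs} applies to $(S^3,R)$. Every knot that it produces is universal by Lemma~\ref{lem:compose}.
\end{proof}

\begin{thm}\label{thm:manifolds}
Let $M$ be a closed orientable $3$--manifold, let $K$ be a knot and let $d\geq4$. Then $M$ is a simple $d$--fold covering of $S^3$ branched over a knot that differs from $K$ by one crossing change. The branch knot can instead be chosen as in parts {\rm(b)}, {\rm(c)} or {\rm(d)} of Proposition~\ref{prop:pairs}, in the degrees stated there.

In particular $M$ is a simple $4$--fold covering branched over a knot of unknotting number one, a simple $5$--fold covering branched over a knot with trivial Alexander polynomial, and a simple $6$--fold covering branched over a hyperbolic ribbon knot.
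\end{thm}

\begin{proof}
By \cite{Hil,Mon}, $M$ is a simple $3$--fold covering branched over a knot, so Proposition~\ref{prop:pairs} applies. For the last sentence take $K$ to be the unknot. The branch knot is nontrivial because its group maps onto $\CS_d$.
\end{proof}

The degrees $4$ and $5$ in the last sentence are the least possible. For the second, note that the group of a knot with trivial Alexander polynomial has perfect commutator subgroup. It therefore does not map onto $\CS_3$ or $\CS_4$, and the double branched cover is a homology sphere. For the first we have the following, which excludes for example the $3$--torus.

\begin{prop}\label{prop:sharp}
Let $M$ be a simple covering of $S^3$ of degree $2$ or $3$, branched over a knot of unknotting number at most one. Then $H_1(M;\Z/3)$ is cyclic.
\end{prop}

\begin{proof}
The double branched cover $\Sigma$ has cyclic first homology \cite{Wen}, which settles degree $2$. In degree $3$, let $\widehat M$ be the associated regular covering, with group $\CS_3$. It is an unbranched cyclic $3$--fold covering of $\Sigma$. The kernel of $\pi_1(\widehat M)\to H_1(\widehat M;\Z/3)$ is normal in $\pi_1(\Sigma)$. The quotient by it is a finite $3$--group with cyclic abelianization, and so it is cyclic. Hence its subgroup $H_1(\widehat M;\Z/3)$ is cyclic. Since $M$ is the quotient of $\widehat M$ by an involution, transfer shows that this group maps onto $H_1(M;\Z/3)$.
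\end{proof}

\end{document}
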